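\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\diam}{\textup{diam}}
\newcommand{\ep}{\epsilon}
\newcommand{\dm}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\var}{\mathrm{Var}}
\numberwithin{equation}{section}

\begin{document}
\title[Exact fluctuations of the hierarchical Coulomb gas]{Exact charge fluctuations in the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coulomb gas, hyperuniformity, central limit theorem, stable polynomial}
\subjclass[2020]{60K35, 82B05, 60F05, 60F10}

\begin{abstract}
In the hierarchical Coulomb gas, the variance of the number of particles in a smooth region is known to have the order of the surface area, up to logarithmic factors. This paper shows that the number of particles in any Borel set is distributed as a sum of independent Bernoulli variables. With this tool we determine the variance up to constants in every dimension $d\ge2$, at all scales and temperatures, and prove a central limit theorem with the optimal rate. This answers two questions of Ganguly and Sarkar. For generic regions we also find the leading coefficient of the variance. In dimension three it is explicit, does not depend on the temperature, and oscillates periodically in the logarithm of the number of particles. Finally, we prove the Jancovici--Lebowitz--Manificat law of large charge fluctuations for this model in all dimensions $d\ge 3$, with only constant factors lost in the exponent.
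\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Coulomb gases}
A gas of $n$ particles in the unit cube of $\rr^d$, with pair potential $w$ and inverse temperature $\beta>0$, is a random configuration $(X_1,\ldots,X_n)$ with density
\begin{equation}\label{dens}
\frac{1}{Z(n,\beta)}\exp\biggl(-\beta\sum_{1\le i<j\le n}w(x_i,x_j)\biggr).
\end{equation}
The Coulomb case is $w(x,y)=|x-y|^{2-d}$ for $d\ge3$ and $w(x,y)=-\log|x-y|$ for $d=2$, usually with an external field added. We write $N(B)$ for the number of particles in a Borel set $B$, and $|B|$ for the volume of $B$.

\subsection{Hyperuniformity}
For independent particles, $\var(N(B))$ scales like the volume of $B$. A system with smaller fluctuations is called hyperuniform. Physicists have made three predictions of this kind for Coulomb gases. The variance should be asymptotically proportional to the surface area \cite{my80}, the fluctuations should be Gaussian \cite{lebowitz83}, and the tails should follow a law with three regimes found by Jancovici, Lebowitz and Manificat \cite{jlm93} (the JLM law).

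For the Euclidean potential, these predictions are only partly proved. Lebl\'e \cite{leble} established hyperuniformity in 2D. Smooth linear statistics in 3D were bounded by Serfaty \cite{serfaty23}, and by a different method in \cite{ch25}. Recently Lachi\`eze-Rey \cite{lr26} obtained variance bounds of surface order in 2D, and with an extra logarithm in 3D. These hold for stationary limit points, and for finite systems on a restricted range of scales after averaging over the position of the region. The present paper concerns only the hierarchical model.

\subsection{The hierarchical model}
Let $d\ge2$, and let $\dm_k$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-k}$. For $x\ne y$, let $k(x,y)$ be the first level $k$ at which $\dm_k$ separates $x$ from $y$. The hierarchical Coulomb gas is the model \eqref{dens} with
\[
w(x,y)=\begin{cases}k(x,y)&\text{if } d=2,\\ 2^{(d-2)k(x,y)}&\text{if } d\ge3.\end{cases}
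\]
It was formulated for $d\le3$ by Chatterjee \cite{cha19}, following an idea of Dyson \cite{dyson69}, and for $d\ge4$ by Ganguly and Sarkar \cite{gs20}, whose $\beta$ differs from ours by a constant factor. By symmetry, each particle is uniformly distributed, so $\ee(N(B))=n|B|$.

For fixed $\beta$ and a smooth region $U$ in 3D, Chatterjee proved that
\begin{equation}\label{old}
c(U,\beta)\,n^{2/3}\le\var(N(U))\le C(U,\beta)\,n^{2/3}\log n.
\end{equation}
He also gave a microscopic version of the upper bound, and analogs in 2D with a gap of $(\log n)^2$. Ganguly and Sarkar obtained the order $n^{(d-1)/d}$ for all $d\ge3$, with a gap of $(\log n)^{13}$. They posed two open problems: to remove the logarithms, and to prove a central limit theorem for $N(U)$. Nishry and Yakir \cite{ny25} proved the JLM law in 2D, and left aside the case $d\ge3$, which requires a different scaling of the temperature. To our knowledge, these are the strongest earlier results on $N(U)$.

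\subsection{Results in 3D}
Let $U\subseteq\rr^d$ be nonempty, bounded and open, and let $\partial U_\ep$ be the closed $\ep$-neighborhood of its boundary. As in \cite{cha19}, $U$ is called \emph{regular} if
\[
A(U):=\sup_{0<\ep\le\diam(U)}\frac{|\partial U_\ep|}{\ep}<\infty.
\]
We call $U$ a \emph{$C^1$ domain} if near each boundary point it is, after a rotation, the region below the graph of a $C^1$ function. Such sets are regular. A $C^1$ domain is \emph{generic} if the set of boundary points where the unit normal $\nu$ is a multiple of a vector in $\zz^d$ has zero surface measure. For example, every strictly convex $C^1$ domain is generic. The following anisotropic surface area will appear in the asymptotics:
\[
S(U):=\frac12\int_{\partial U}\ee|\nu(x)\cdot(Y-Y')|\,dS(x),
\]
where $Y$ and $Y'$ are independent uniform points of $[0,1]^d$. Lastly, with $\{\theta\}$ denoting the fractional part of $\theta$, let
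\[
\psi(\theta):=\{\theta\}(1-\{\theta\}).
\]

\begin{thm}[Macroscopic fluctuations in 3D]\label{thm3d}
Let $d=3$, and let $U\subseteq[0,1)^3$ be regular.

\textup{(a)} There is a universal constant $C$ such that for all $n\ge1$ and $\beta>0$,
\[
\var(N(U))\le CA(U)\bigl(n^{2/3}+\sqrt{n/\beta}\bigr).
\]

\textup{(b)} If $U$ is a $C^1$ domain, then for all $n$ and $\beta$ we have $\var(N(U))\ge c(U)n^{2/3}$, and the law of $(N(U)-n|U|)/\sqrt{\var(N(U))}$ is within Kolmogorov distance $C(U)n^{-1/3}$ of the standard normal law.

\textup{(c)} If $U$ is a generic $C^1$ domain and $\beta>0$ is fixed, then as $n\to\infty$,
\[
\var(N(U))=(\Phi(n)+o(1))\,S(U)\,n^{2/3},\qquad\text{where}\quad\Phi(t):=\frac{15}{14}\sum_{k\in\zz}\frac{\psi(8^kt)}{(8^kt)^{2/3}}.
\]
\end{thm}

Part (a) removes the logarithm from \eqref{old}, and part (c) replaces the two inequalities by an asymptotic formula in which $\beta$ does not appear. The function $\Phi$ is continuous and positive, and $\Phi(8t)=\Phi(t)$. It is not constant, since summing geometric series gives
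\[
\Phi(1)=1,\qquad\Phi(2)=\tfrac{13}{14}\,2^{1/3}\approx1.17.
\]
Thus, for generic $U$, all subsequential limits of $n^{-1/3}(N(U)-n|U|)$ are Gaussian, but the full sequence does not converge in law.

\subsection{Results in all dimensions}
From now on $d\ge2$ is arbitrary and $q:=2^d$. Let $\hh$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\hh$. The other results of the paper rest on the following one.

\begin{thm}[Bernoulli decomposition]\label{bernthm}
For every $n\ge1$, every $\beta>0$ and every Borel partition $B_1,\ldots,B_p$ of $[0,1)^d$, the polynomial
\[
\ee\bigl(u_1^{N(B_1)}\cdots u_p^{N(B_p)}\bigr)
\]
is stable. Consequently, for every Borel set $B$, $N(B)$ has the law of a sum of $n$ independent Bernoulli random variables.
\end{thm}

This is the continuum form of the strong Rayleigh property of Borcea, Br\"and\'en and Liggett \cite{bbl09}. The Bernoulli decomposition is familiar for determinantal processes with Hermitian kernels \cite{hkpv06}, such as the Ginibre ensemble. Here it holds at every temperature.

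Let $\varphi$ be the standard normal density. A sum $W$ of independent Bernoulli variables, with mean $\mu$ and variance $\sigma^2>0$, satisfies
\begin{equation}\label{clt}
\begin{split}
\sup_{t\in\rr}\biggl|\pp\biggl(\frac{W-\mu}{\sigma}\le t\biggr)-\int_{-\infty}^t\varphi(s)\,ds\biggr|&\le\frac C\sigma,\\
\sup_{j\in\zz}\biggl|\sigma\pp(W=j)-\varphi\biggl(\frac{j-\mu}{\sigma}\biggr)\biggr|&\le\frac C\sigma,
\end{split}
\end{equation}
with a universal $C$. These are the Berry--Esseen theorem and its local version; see \cite{pitman97}. They give the following corollary at once.

\begin{cor}[Central and local limit theorems]\label{cltcor}
Both bounds in \eqref{clt} hold for $W=N(B)$, for every Borel set $B$ with $\var(N(B))>0$.
\end{cor}

For an integer-valued variable, the rate $1/\sigma$ in the first bound is the best possible. So it remains to understand the variance. Let
\[
\ell:=\max\bigl\{n^{-1/d},\,(\beta n)^{-1/2}\bigr\},
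\]
the larger of the interparticle distance and the Debye length. A \emph{copy of $U$ of size $r$} is a set of the form $V=x+rU$ that is contained in $[0,1)^d$. Note that $A(V)=r^{d-1}A(U)$.

\begin{thm}[Variance at all scales and temperatures]\label{varthm}
Let $n\ge1$ and $\beta>0$.

\textup{(a)} If $V\subseteq[0,1)^d$ is regular, then $\var(N(V))\le C(d)A(V)\,n\ell$.

\textup{(b)} If $U$ is a $C^1$ domain, there are positive constants $c$ and $C$, depending only on $U$, such that every copy $V$ of $U$ of size $r$ satisfies
\[
c\,nr^{d-1}\min\{r,\ell\}\le\var(N(V))\le C\,nr^{d-1}\min\{r,\ell\}.
\]
\end{thm}

Part (a) also removes the logarithms from the microscopic 3D bound and the 2D bounds on number variances in \cite{cha19}, and from \cite[Theorem 1]{gs20}. (For fixed $\beta$, this much could also be extracted from the polylogarithmic estimates for dyadic cubes in those papers, by applying them with the local number of particles in place of $n$.) By part (b), a fixed $C^1$ domain has number variance $o(n)$ if and only if $\beta n\to\infty$.

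Next we turn to the leading coefficient. For a continuous function $g$ on $(0,\infty)$ with $0\le g(\theta)\le C\min\{\theta,1\}$, let
\[
\Phi_g(t):=\frac{2q-1}{2q-2}\sum_{k\in\zz}\frac{g(q^kt)}{(q^kt)^{(d-1)/d}}.
\]
This function is continuous, and $\Phi_g(qt)=\Phi_g(t)$.

\begin{thm}[Exact asymptotics]\label{exactthm}
Let $U$ be a generic $C^1$ domain. For each $n$, let $V$ be a copy of $U$ of size $Rn^{-1/d}$, where $R=R(n)\to\infty$.

\textup{(a)} If $\beta=\beta(n)$ satisfies $\beta n^{(d-2)/d}\to\infty$, as it does when $d\ge3$ and $\beta$ is fixed, then
\[
\var(N(V))=(\Phi_\psi(n)+o(1))\,S(U)\,R^{d-1}.
\]

\textup{(b)} If $d=2$ and $\beta$ is fixed, the same formula holds with $\psi$ replaced by a continuous function $\psi_\beta$ that depends only on $\beta$ and satisfies $\psi(\theta)\le\psi_\beta(\theta)\le\min\{\theta,C(1+1/\beta)\}$.
\end{thm}

Finally, consider large fluctuations. The JLM law concerns the regime in which neighboring particles interact with strength of order one, that is, $\beta=bn^{-(d-2)/d}$ with $b$ fixed. Let
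\[
I_R(t):=\begin{cases}t^2/R^{d-1}&\text{if } t\le R^{d-1},\\ t^3/R^{2d-2}&\text{if } R^{d-1}\le t\le R^d,\\ t^2/R^{d-2}&\text{if } t\ge R^d.\end{cases}
\]

\begin{thm}[The JLM law]\label{jlmthm}
Let $U$ be a $C^1$ domain and let $b>0$. There are positive constants $R_0$, $c$ and $C$, depending only on $U$ and $b$, with the following property. Let $\beta=bn^{-(d-2)/d}$, let $V$ be a copy of $U$ of size $Rn^{-1/d}$ with $R\ge R_0$, and let $\Delta:=N(V)-n|V|$. Suppose that $R^{(d-1)/2}\le t\le n(1-|V|)$, and if $d=2$ suppose also that $t\le R^2$. Then
\[
e^{-CI_R(t)}\le\pp(\Delta\ge t)\le\pp(|\Delta|\ge t)\le2e^{-cI_R(t)}.
\]
\end{thm}

For $d=3$ and $t=R^\alpha$, the three regimes give $R^{2\alpha-2}$, $R^{3\alpha-4}$ and $R^{2\alpha-1}$, as predicted in \cite{jlm93}. For $d=2$ and $t\le R^2$, the theorem replaces the factors $R^{\pm\ep}$ in the exponent of \cite[Theorem 1]{ny25} by constants.

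Theorem \ref{thm3d} is the case $d=3$, $V=U$ of Corollary \ref{cltcor} and Theorems \ref{varthm} and \ref{exactthm}. Theorems \ref{bernthm}, \ref{varthm} and \ref{jlmthm} are proved in Section \ref{sec2}, and Theorem \ref{exactthm} in Section \ref{sec3}.

\section{Proofs of the fluctuation bounds}\label{sec2}

\subsection{Notation}
Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. The $q$ cubes of $\dm_{k+1}$ inside a cube of $\dm_k$ are its children.

If $d=2$, let $\beta_j:=\beta$ for all $j\ge0$. If $d\ge3$, let $\beta_0:=2^{d-2}\beta$ and $\beta_j:=(2^{d-2}-1)2^{(d-2)j}\beta$ for $j\ge1$. In both cases $\beta w(x,y)=\sum_{j<k(x,y)}\beta_j$, and
\begin{equation}\label{betaj}
2^{(d-2)j}\beta\le\beta_j\le q\,2^{(d-2)j}\beta.
\end{equation}
For $D\in\dm_k$ and $x_1,\ldots,x_m\in D$, let
\[
H_D(x_1,\ldots,x_m):=\sum_{j\ge k}\beta_j\sum_{D'\in\dm_j}\binom{m_{D'}}2,
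\]
where $m_{D'}$ is the number of $x_i$ in $D'$. When $D$ is the unit cube, $e^{-H_D}$ is the exponential in \eqref{dens}. If $D_1,\ldots,D_q$ are the children of $D$, then
\begin{equation}\label{hrec}
H_D=\beta_k\binom m2+H_{D_1}+\cdots+H_{D_q},
\end{equation}
where $H_{D_i}$ is evaluated at the points that lie in $D_i$.

Let $\mf_k$ be the $\sigma$-algebra generated by $(N(D))_{D\in\dm_k}$. Iterating \eqref{hrec} gives the basic property of the model \cite[Lemma 2.6]{cha19}, which we will use without further comment. Given $\mf_k$, the configurations in the cubes $D\in\dm_k$ are independent, and the one in $D$ has density proportional to $e^{-H_D}$. It is a rescaled hierarchical gas with $N(D)$ particles and inverse temperature $2^{(d-2)k}\beta$.

For $D\in\dm_k$, we write
\[
\theta_k:=\ee(N(D))=nq^{-k},\qquad v_k:=\var(N(D)).
\]

\subsection{Zeros of the generating polynomial}
Let $\ms$ be the set of polynomials that are stable or identically zero. It is closed under products, under multiplying a variable by a positive number, under differentiation, under setting a variable to zero, and under coefficientwise limits of bounded degree. These standard facts follow from the theorems of Gauss--Lucas and Hurwitz; see \cite[Section 2]{wagner11}.

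The next lemma is a form of Laguerre's classical observation that $(e^{-tj^2})_{j\ge0}$ is a multiplier sequence \cite{ps14}. Reweighting a stable polynomial according to total degree, as we do afterwards, is known as rank rescaling \cite{bbl09, pemantle12}. Our observation is that the hierarchical gas is built entirely out of products and reweightings of this kind.

\begin{lmm}\label{multlmm}
Let $P(y,u)=\sum_jP_j(u)y^j$ belong to $\ms$, where $u=(u_1,\ldots,u_p)$. Then for all $t\ge0$ and $s\in\rr$, the polynomial $\sum_je^{-tj^2+sj}P_j(u)y^j$ belongs to $\ms$.
\end{lmm}
\begin{proof}
The factor $e^{sj}$ only rescales $y$, so we may assume that $s=0$, $t>0$ and $P$ is stable. Fix $u\in\hh^p$ and $\ep>0$. The roots $r_i$ of $P(\cdot,u)$ lie in the closed lower half-plane. Hence for $y\in\hh$, the number
\[
\frac{P+\ep y\,\partial_yP}{yP}=\frac1y+\ep\sum_i\frac1{y-r_i}
\]
has negative imaginary part, and so $P+\ep y\,\partial_yP$ is stable. After rescaling $y$, this shows that multiplying each $P_j$ by $(1+\ep j)e^{-\ep j}$ preserves stability. Apply this operation $L$ times with $\ep=\sqrt{2t/L}$. As $L\to\infty$, the total multiplier tends to $e^{-tj^2}$.
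\end{proof}

\begin{proof}[Proof of Theorem \ref{bernthm}]
Let $u(x):=u_i$ for $x\in B_i$. For $D\in\dm_k$, let $G_{D,0}:=1$ and
\[
G_{D,m}(u):=\frac1{m!}\int_{D^m}u(x_1)\cdots u(x_m)\,e^{-H_D(x_1,\ldots,x_m)}\,dx_1\cdots dx_m.
\]
For $K\ge k$, define $G^K_{D,m}$ in the same way, but integrate only over configurations with at most one point in each cube of $\dm_K$. By monotone convergence, $G^K_{D,m}\to G_{D,m}$ coefficientwise as $K\to\infty$. With $M:=q^{K-k}$, let
\[
P^K_D(y,u):=\sum_{m=0}^MG^K_{D,m}(u)\,y^{M-m}.
\]
We claim that $P^K_D$ is stable, and prove this by downward induction on $k$. If $k=K$, then $P^K_D=y+\sum_i|D\cap B_i|u_i$, which is stable. If $k<K$, then by \eqref{hrec},
\begin{equation}\label{grec}
G^K_{D,m}=e^{-\beta_k\binom m2}\sum_{m_1+\cdots+m_q=m}\ \prod_{i=1}^qG^K_{D_i,m_i}.
\end{equation}
So $P^K_D$ is obtained from the stable polynomial $\prod_iP^K_{D_i}$ by multiplying the coefficient of $y^j$ by $\exp(-\beta_k\binom{M-j}2)$. This multiplier is a positive constant times $\exp(-\beta_kj^2/2+sj)$ for some real $s$. Since $P_D^K\ne0$, Lemma \ref{multlmm} proves the claim.

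Differentiating $M-m$ times in $y$ and setting $y=0$ shows that $G^K_{D,m}\in\ms$. Hence $G_{D,m}\in\ms$. When $D$ is the unit cube and $m=n$, this is a positive multiple of the polynomial in the theorem, which is therefore stable.

Now use the partition $B$, $B^c$. The polynomial is $u_2^ng(u_1/u_2)$, where $g(z):=\ee(z^{N(B)})$. Every complex number outside $(-\infty,0]$ is a ratio of two elements of $\hh$, so all zeros of $g$ lie in $(-\infty,0]$. Since $g(1)=1$, it follows that $g(z)=\prod_{i=1}^n(1-p_i+p_iz)$ for some $p_i\in[0,1]$.
\end{proof}

The proof used no property of the $\beta_j$ except nonnegativity. We record two consequences of the Bernoulli decomposition:
\begin{equation}\label{subpois}
\var(N(B))\le n|B|,\qquad\ee(N(B)^4)\le C(1+n|B|)^4.
\end{equation}

\subsection{Estimates for the partition function}
For $D\in\dm_k$, let
\[
a_k(m):=\frac1{m!}\int_{D^m}e^{-H_D}.
\]
A positive sequence $\pi$ on an interval of integers will be called \emph{$\kappa$-log-concave} if $\pi(j-1)\pi(j+1)\le e^{-\kappa}\pi(j)^2$ at all interior points $j$. Log-concavity is the case $\kappa=0$. The following lemma takes the place of the estimates for ratios of partition functions in \cite{cha19, gs20}.

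\begin{lmm}\label{lclmm}
For all $k\ge0$ and $i\ge1$, the convolution power $a_k^{*i}$ is log-concave. Moreover, $a_k$ is $\beta_k$-log-concave.
\end{lmm}
\begin{proof}
Take $p=1$ in the preceding proof. Then $P^K_D$ is a homogeneous stable polynomial in two variables, so $\sum_mG^K_{D,m}(1)z^m$ has only real zeros. The same is true of its $i$th power, whose coefficients are therefore log-concave by Newton's inequalities. Letting $K\to\infty$ gives the first claim. By \eqref{grec}, $a_k(m)=e^{-\beta_k\binom m2}a_{k+1}^{*q}(m)$, which gives the second.
\end{proof}

Let $D\in\dm_{k-1}$, and let $N_1,\ldots,N_q$ be the numbers of particles in its children. Given $\mf_{k-1}$, on the event $N(D)=m$, their joint law is
\[
\pp_m(N_1=m_1,\ldots,N_q=m_q)=\frac{a_k(m_1)\cdots a_k(m_q)}{a_k^{*q}(m)},\qquad m_1+\cdots+m_q=m.
\]
We say that $D$ is \emph{balanced} if $|N_i-N_j|\le1$ for all $i$ and $j$.

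\begin{lmm}\label{splitlmm}
The following hold for all $k\ge1$ and $m\ge0$.

\textup{(a)} $\var_m(N_1)\le C(1+1/\beta_k)$, and for all real $t_1,\ldots,t_q$,
\[
\log\ee_m\exp\biggl(\sum_it_i(N_i-m/q)\biggr)\le C(1+1/\beta_k)\sum_it_i^2.
\]

\textup{(b)} $\pp_m(D\text{ is not balanced})\le q^2e^{-\beta_k}$.

\textup{(c)} The law of $N_1$ under $\pp_m$ is stochastically increasing in $m$.
\end{lmm}
\begin{proof}
(a) Suppose that $W$ has a $\kappa$-log-concave mass function $\pi$ with mode $j_0$, and let $L:=\lceil\kappa^{-1/2}\rceil$. For $j\ge j_0+L$,
\[
\pi(j+1)\le e^{-\kappa(j-j_0)}\pi(j)\le e^{-1/L}\pi(j).
\]
Hence $\pp(W\ge j_0+L+i)\le e^{-i/L}$ for all integers $i\ge0$. The left tail is bounded in the same way. Thus $\var(W)\le CL^2\le C(1+1/\kappa)$.

The mass function of $N_1$ is proportional to $a_k(j)\,a_k^{*(q-1)}(m-j)$. By Lemma \ref{lclmm} it is $\beta_k$-log-concave, and it remains so after multiplication by $e^{tj}$. The second derivative of $\log\ee_m(e^{tN_1})$ is the variance of this tilted law, so it is at most $C(1+1/\beta_k)$ for every $t$. Since $\ee_m(N_1)=m/q$, this proves (a) when only one $t_i$ is nonzero. H\"older's inequality gives the general case.

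(b) If $m_1\ge m_2+2$, then by Lemma \ref{lclmm},
\[
a_k(m_1)a_k(m_2)\le e^{-\beta_k}a_k(m_1-1)a_k(m_2+1).
\]
The map $(m_1,m_2)\mapsto(m_1-1,m_2+1)$ is injective, so $\pp_m(N_1\ge N_2+2)\le e^{-\beta_k}$. Now sum over ordered pairs of children.

(c) This is a case of Efron's monotonicity theorem \cite{efron65}. Indeed, since $a_k^{*(q-1)}$ is log-concave, the likelihood ratio $\pp_{m+1}(N_1=j)/\pp_m(N_1=j)$ is nondecreasing in $j$.
\end{proof}

\subsection{Proofs of the upper bounds}
For a bounded Borel function $f$ on the unit cube, let $X(f):=\sum_if(X_i)$. Let $f_k$ be obtained by averaging $f$ over each cube of $\dm_k$, and let $\|\cdot\|$ be the $L^2$ norm. As in \cite{cha19}, we use the martingale $\ee(X(f)\mid\mf_k)=X(f_k)$. The exact formula below is analogous to Owen's formula for scrambled nets \cite{owen97}.

\begin{lmm}\label{haarlmm}
We have $\var(X(f))=\sum_{k\ge1}\lambda_k\|f_k-f_{k-1}\|^2$, where
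\begin{equation}\label{lambda}
\lambda_k:=\frac{q^{k+1}}{q-1}\bigl(v_k-q^{-2}v_{k-1}\bigr),\qquad0\le\lambda_k\le C\min\{n,\ q^k+4^k/\beta\}.
\end{equation}
Moreover, if $f=f_k$, then for all $t>0$,
\begin{equation}\label{subg}
\pp\bigl(X(f)-\ee(X(f))\ge t\bigr)\le e^{-ct^2/\Sigma(f)},
\end{equation}
where $\Sigma(f):=\sum_{j=1}^k(q^j+4^j/\beta)\|f_j-f_{j-1}\|^2$.
\end{lmm}
\begin{proof}
For $D'\in\dm_k$, let $t_{D'}$ be the value of $f_k-f_{k-1}$ on $D'$. These numbers sum to zero over the children $D_1,\ldots,D_q$ of any $D\in\dm_{k-1}$. Therefore
\[
X(f_k)-X(f_{k-1})=\sum_{D\in\dm_{k-1}}\sum_{i=1}^qt_{D_i}\biggl(N(D_i)-\frac{N(D)}q\biggr).
\]
Also, $\sum_{D'}t_{D'}^2=q^k\|f_k-f_{k-1}\|^2$.

Condition on $\mf_{k-1}$. The inner sums are independent and centered. The variables $N(D_i)$ are exchangeable with a fixed sum, so if $s^2$ is their variance, then their covariances are $-s^2/(q-1)$. Thus the inner sum has conditional variance $\frac q{q-1}s^2\sum_it_{D_i}^2$. The expected value of $s^2$ is $v_k-q^{-2}v_{k-1}$, so the $k$th martingale increment has variance $\lambda_k\|f_k-f_{k-1}\|^2$. Since each particle is uniform, $X(f_k)\to X(f)$ in $L^2$, and the variance formula follows.

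The bounds on $\lambda_k$ follow from $v_k\le\theta_k$, Lemma \ref{splitlmm}(a) and the inequality $q^k/\beta_k\le4^k/\beta$. Finally, if $f=f_k$, then applying Lemma \ref{splitlmm}(a) at levels $k,k-1,\ldots,1$ in turn gives
\[
\ee\bigl(e^{s(X(f)-\ee(X(f)))}\bigr)\le e^{Cs^2\Sigma(f)}
\]
for all real $s$. This implies \eqref{subg}.
\end{proof}

For a Borel set $V$ with indicator $f$, let $p(D):=|D\cap V|/|D|$ and
\[
\eta_k(V):=\|f-f_k\|^2=\sum_{D\in\dm_k}|D|\,p(D)(1-p(D)).
\]
By orthogonality, $\|f_k-f_{k-1}\|^2=\eta_{k-1}(V)-\eta_k(V)$. If $V$ is regular, then
\begin{equation}\label{eta}
\eta_k(V)\le\sqrt d\,A(V)\,2^{-k}\quad\text{for all } k\ge0.
\end{equation}
To see this, let $\ep=\sqrt d\,2^{-k}$. If $\ep\le\diam(V)$, use the fact that every cube with $0<p(D)<1$ lies in $\partial V_\ep$. Otherwise, use $\eta_k(V)\le|V|\le|\partial V_{\diam(V)}|\le A(V)\ep$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{varthm}]
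By Lemma \ref{haarlmm} and \eqref{eta},
\[
\var(N(V))\le CA(V)\biggl(\sum_{k\in\zz}2^{-k}\min\{n,q^k\}+\sum_{k\in\zz}2^{-k}\min\{n,4^k/\beta\}\biggr).
\]
In each sum, the terms decay geometrically on both sides of the point where the two arguments of the minimum agree. So the sums are at most $Cn^{1-1/d}$ and $C\sqrt{n/\beta}$ respectively. This proves (a). The upper bound in (b) follows from (a) and \eqref{subpois}.
\end{proof}

In the proof of Theorem \ref{jlmthm}, constants may depend on $U$ and $b$, and $R$ is assumed to be large. We write $r:=Rn^{-1/d}$, $\sigma^2:=\var(N(V))$ and $L_k:=n^{1/d}2^{-k}$. Then $\theta_k=L_k^d$, and $\beta_k$ is comparable to $L_k^{2-d}$. The guiding picture, taken from \cite{jlm93, ny25}, is that an excess of $t$ particles sits in a boundary layer whose width is $t/R^{d-1}$ in microscopic units.

\begin{proof}[Proof of the upper bound in Theorem \ref{jlmthm}]
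Let $\ep>0$ be a small constant, and choose $k$ so that $L:=L_k$ satisfies
\[
\frac\ep2\min\{t/R^{d-1},R\}<L\le\ep\min\{t/R^{d-1},R\}.
\]
For small $\ep$ we have $\sqrt d\,2^{-k}\le\diam(V)$, and in particular $k\ge0$.

If $L<1$, then $t\le CR^{d-1}$. Also $\sigma^2\le CR^{d-1}$ by Theorem \ref{varthm}(a). Hence Theorem \ref{bernthm} and Bernstein's inequality give
\[
\pp(|\Delta|\ge t)\le2\exp\biggl(-\frac{t^2}{2\sigma^2+2t/3}\biggr)\le2e^{-cI_R(t)}.
\]

Now let $L\ge1$, so that $t\ge R^{d-1}$. Let $V^-$ be the union of the cubes of $\dm_k$ contained in $V$, and $V^+$ the union of those that meet $V$. Then $|V^+\setminus V^-|\le Cr^{d-1}2^{-k}$, and so $n|V^+\setminus V^-|\le CR^{d-1}L\le t/2$ if $\ep$ is small. Thus $|\Delta|\ge t$ implies that $X(f)-\ee(X(f))\ge t/2$ for $f=1_{V^+}$ or for $f=-1_{V^-}$. For these $f$ and $1\le j\le k$, \eqref{eta} gives
\[
\|f_j-f_{j-1}\|^2\le\eta_{j-1}(V^\pm)\le2\eta_{j-1}(V)+2|V^+\setminus V^-|\le Cr^{d-1}2^{-j}.
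\]
Since $2^j\le n^{1/d}$, we also have $q^j\le b4^j/\beta$. Consequently
\[
\Sigma(f)\le Cr^{d-1}2^k/\beta\le CR^{d-1}/L.
\]
By \eqref{subg}, $\pp(|\Delta|\ge t)\le2\exp(-ct^2L/R^{d-1})\le2e^{-cI_R(t)}$.
\end{proof}

\subsection{Proofs of the lower bounds}
Following \cite{cha19}, we work with cubes that the boundary cuts into two substantial parts, and look for them near a point with normal direction $(1,\ldots,1)$. By a grid of mesh $h$ we mean a tiling of $\rr^d$ by the cubes $z+h(m+[0,1)^d)$, $m\in\zz^d$, for some $z\in\rr^d$. A cube $D$ is \emph{good} for $U$ if $6^{-d}\le|D\cap U|/|D|\le1-6^{-d}$.

\begin{lmm}\label{goodlmm}
For every $C^1$ domain $U$ there are $h_0,c_0>0$ such that every grid of mesh $h\le h_0$ has at least $c_0h^{1-d}$ good cubes.
\end{lmm}
\begin{proof}
Let $x^*$ maximize the sum of the coordinates over the closure of $U$. The outer normal at $x^*$ is a positive multiple of $(1,\ldots,1)$. So on some open cube $J$ centered at $x^*$, there is a $C^1$ function $F$ with $U\cap J=\{F<0\}$, $F(x^*)=0$ and $0.9\le\partial_iF\le1.1$ for all $i$.

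Consider the columns of the grid in the last coordinate direction whose central lines pass within a small fixed distance of $x^*$. For small $h$ there are at least $c_0h^{1-d}$ of them. On each of these lines, $F$ has a zero in the middle half of $J$. The grid cube $D$ containing this zero lies in $J$, and $|F|\le0.55h$ at its center. On the corner sub-cube of $D$ of side $h/6$ where all coordinates are largest, $F\ge-0.55h+0.9dh/3>0$. In the same way, $F<0$ on the opposite corner sub-cube. Hence $D$ is good.
\end{proof}

By scaling, if $V$ is a copy of $U$ of size $r$ and $2^{-k}\le h_0r$, then at least $c_0(2^kr)^{d-1}$ cubes of $\dm_k$ are good for $V$. Here we take $h_0\le\diam(U)/\sqrt d$, so that the condition $2^{-k}\le h_0r$ forces $k\ge0$.

The next lemma refines an application of Jensen's inequality from the 2D part of \cite{cha19}.

\begin{lmm}\label{crowdlmm}
Let $D\in\dm_k$, let $B\subseteq D$ have positive volume, and let $m:=N(D)$. Then
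\[
\pp(N(B)=m\mid\mf_k)\ge(|B|/|D|)^m\,e^{-\omega m(m-1)},
\]
where $\omega=C\beta_k|D|/|B|$. If $d\ge3$ and $B\in\dm_l$, one can also take $\omega=C\beta_l$.
\end{lmm}
\begin{proof}
Since $H_D\ge0$, the probability is at least $|D|^{-m}\int_{B^m}e^{-H_D}$. Two independent uniform points of $B$ lie in the same cube of $\dm_j$ with probability at most $\min\{1,q^{-j}/|B|\}$. So the average of $H_D$ over $B^m$ is at most
\[
\binom m2\sum_{j\ge k}\beta_j\min\{1,q^{-j}/|B|\}.
\]
By \eqref{betaj}, the sum is bounded by either choice of $\omega$. Now apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{varthm}]
Let $\ep\le h_0$ be a small constant, and choose $k$ with $\frac\ep2\min\{r,\ell\}<2^{-k}\le\ep\min\{r,\ell\}$. Let $D\in\dm_k$ be good for $V$, and let $m:=N(D)$.

By Theorem \ref{bernthm}, the law of $N(D\cap V)$ given $\mf_k$ is that of a sum of independent Bernoulli variables with some means $p_1,\ldots,p_m$. The conditional probabilities that all $m$ points lie in $D\cap V$, and that all lie in $D\setminus V$, are $\prod_ip_i$ and $\prod_i(1-p_i)$. If $m\ge1$, then the arithmetic--geometric mean inequality and Lemma \ref{crowdlmm} give
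\begin{align*}
\var(N(D\cap V)\mid\mf_k)&=\sum_ip_i(1-p_i)\ge m\biggl(\prod_ip_i(1-p_i)\biggr)^{1/m}\\
&\ge cm\,e^{-C\beta_k(m-1)}\ge c\bigl(m-\min\{1,C\beta_k\}\,m(m-1)\bigr).
\end{align*}
The resulting inequality is also true for $m=0$. By \eqref{subpois}, $\ee(m(m-1))\le\theta_k^2$.

If $\ell=n^{-1/d}$, then $\theta_k\le\ep^d$. If $\ell=(\beta n)^{-1/2}$, then $\beta_k\theta_k\le q\beta n4^{-k}\le q\ep^2$. In both cases $\min\{1,C\beta_k\}\theta_k\le1/2$ for small $\ep$, and the expected conditional variance is at least $c\theta_k/2$. Summing over the good cubes,
\[
\var(N(V))\ge\ee(\var(N(V)\mid\mf_k))\ge c\,c_0(2^kr)^{d-1}\theta_k=c\,c_0\,nr^{d-1}2^{-k},
\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{jlmthm}]
By Theorem \ref{varthm}, $\sigma^2$ is comparable to $R^{d-1}$. Moving the two breakpoints in the definition of $I_R$ by constant factors changes $I_R$ by at most a constant factor. Also $I_R(t)\ge1$, so constant prefactors can be absorbed in the exponent. It therefore suffices to treat the following three cases.

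\medskip
\noindent\emph{Case 1: $t\le\sigma^2/6$.} Let $s:=e(t+4\sigma)/\sigma^2$, which is at most $1$ for large $R$. Tilting a Bernoulli law by a parameter in $[0,1]$ changes its variance by a factor in $[1/e,e]$. Hence, under the measure with density $e^{s\Delta}/\ee(e^{s\Delta})$, the variance of $\Delta$ is at most $e\sigma^2$ and its mean lies in $[s\sigma^2/e,\,es\sigma^2]$. By Chebyshev's inequality, the event $\{t\le\Delta\le es\sigma^2+4\sigma\}$ has tilted probability at least $1/2$. Since $\ee(e^{s\Delta})\ge1$ and $t\ge c\sigma$,
\[
\pp(\Delta\ge t)\ge\tfrac12\exp(-es^2\sigma^2-4s\sigma)\ge\tfrac12\exp(-Ct^2/R^{d-1}).
\]

\medskip
\noindent\emph{Case 2: $\sigma^2/6\le t\le\ep R^d$.} Choose $k$ so that $L:=L_k$ lies in $[Kt/R^{d-1},\,2Kt/R^{d-1})$, where $K$ is a large constant and $\ep:=h_0/(2K)$. Then $1\le L\le h_0R$. Select $M:=\lceil c_0(R/L)^{d-1}\rceil$ cubes of $\dm_k$ that are good for $V$, and let $G$ be their union. The mean of $N(G\setminus V)$ is between $6^{-d}ML^d$ and $ML^d$. For large $K$, it is therefore between $2t$ and $Ct$. By \eqref{subpois}, $\var(N(V\cup G))\le2\sigma^2+Ct\le Ct$. So for large $R$, the event
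\[
E_1:=\{N(V\cup G)\ge n|V|+t\}
\]
has probability at least $3/4$.

Let $E_2:=\{N(G\setminus V)=0\}$. By Lemma \ref{crowdlmm}, $\pp(E_2\mid\mf_k)\ge e^{-\Gamma}$, where
\[
\Gamma:=C\sum_{D\in\dm_k,\,D\subseteq G}\bigl(N(D)+\beta_kN(D)(N(D)-1)\bigr).
\]
By \eqref{subpois}, $\ee(\Gamma)\le CM(L^d+L^{d+2})\le CR^{d-1}L^3$. Since $N(G)$ is $\mf_k$-measurable, $E_1$ and $E_2$ are independent given $\mf_k$. On their intersection, $\Delta\ge t$. Hence, by Markov's inequality,
\[
\pp(\Delta\ge t)\ge e^{-4\ee(\Gamma)}\,\pp\bigl(E_1\cap\{\Gamma\le4\ee(\Gamma)\}\bigr)\ge\tfrac12\exp(-Ct^3/R^{2d-2}).
\]

\medskip
\noindent\emph{Case 3: $t\ge\ep R^d$.} Let $T:=n|V|+t$, so that $T\le n$ and $T\le Ct$. The set $V$ contains a cube $Q\in\dm_l$ with $L_l$ comparable to $R$. Let $D$ be the smallest dyadic cube that contains $Q$ and satisfies $n|D|\ge2T$, or the unit cube if there is none. Since $n|Q|\le T$, we have $n|D|\le2qT$. The event $\{T\le N(D)\le4qT\}$ is certain if $D$ is the unit cube. Otherwise it has probability at least $1/2$, by \eqref{subpois} and Chebyshev's inequality.

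On this event, apply Lemma \ref{crowdlmm} with $B=Q$. We have $\log(|D|/|Q|)\le|D|/|Q|\le CT/R^d$. We can take $\omega\le CR^{2-d}$: for $d\ge3$ use the second choice of $\omega$, and for $d=2$ use the first choice and the assumption $t\le R^2$. Therefore
\[
\pp(\Delta\ge t)\ge\pp(N(Q)\ge T)\ge\tfrac12\exp(-CT^2/R^d-CT^2/R^{d-2}),
\]
which finishes the proof.
\end{proof}

\section{Proofs of the exact asymptotics}\label{sec3}
By Lemma \ref{haarlmm}, we need the behavior of $v_k$ and $\eta_k(V)$ at the levels where $\theta_k$ is of order one.

\subsection{Counts in microscopic cubes}
Ganguly and Sarkar \cite{gs20} showed that the ground states are exactly the configurations in which all cubes are balanced. Part (a) below expresses the fact that, at low temperature, the gas looks like a ground state on the microscopic scale.

\begin{lmm}\label{microlmm}
Fix $T>1$. The following hold as $n\to\infty$, uniformly over all $k$ with $\theta_k\in[1/T,T]$.

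\textup{(a)} If $\beta n^{(d-2)/d}\to\infty$, then $v_k-\psi(\theta_k)\to0$.

\textup{(b)} If $d=2$ and $\beta$ is fixed, then $v_k-\psi_\beta(\theta_k)\to0$, for a function $\psi_\beta$ with the properties listed in Theorem \ref{exactthm}.
\end{lmm}
\begin{proof}
Note that $k\to\infty$ uniformly in this range.

(a) Fix $L\ge1$ and $D\in\dm_k$. Let $M:=\ee(N(D)\mid\mf_{k-L})=q^{-L}N(D')$, where $D'\in\dm_{k-L}$ contains $D$. By \eqref{subpois}, $\var(M)\le Tq^{-L}$. Let
\[
W:=(N(D)-\lfloor M\rfloor)(N(D)-\lfloor M\rfloor-1).
\]
Then $\ee(W\mid\mf_{k-L})=\var(N(D)\mid\mf_{k-L})-\psi(M)$, and so
\begin{equation}\label{vk}
v_k=\var(M)+\ee(\psi(M))+\ee(W).
\end{equation}
If the $L$ cubes that contain $D$ at levels $k-L,\ldots,k-1$ are all balanced, then $\lfloor M\rfloor\le N(D)\le\lceil M\rceil$, and hence $W=0$. By \eqref{betaj} and the hypothesis, $\beta_j\to\infty$ for $k-L<j\le k$. So Lemma \ref{splitlmm}(b) gives $\pp(W\ne0)\to0$. By \eqref{subpois} and Jensen's inequality, $\ee(W^2)\le CT^4$, and therefore $\ee(W)\to0$. Since $\psi$ is $1$-Lipschitz and $\ee(M)=\theta_k$, \eqref{vk} yields
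\[
|v_k-\psi(\theta_k)|\le Tq^{-L}+(Tq^{-L})^{1/2}+o(1).
\]
As $L$ is arbitrary, this proves (a).

(b) For $d=2$ we have $a_k(m)=4^{-km}a_0(m)$, so the law $\pp_m$ does not depend on the level. The counts along a decreasing sequence of dyadic squares thus form a homogeneous Markov chain started at $n$. Each step divides the conditional mean by $4$.

Consider two such chains, started at $n$ and $n'$ and run for $k$ and $k'$ steps. Let $N$ and $N'$ be their final values, with means $\theta,\theta'\le T$. Let $L:=\min\{k,k'\}$, and let $N_0$ and $N_0'$ be the values $L$ steps before the end. By Lemma \ref{splitlmm}(c), the last $L$ steps can be coupled so that the order of the two chains is preserved. Then, using \eqref{subpois},
\[
\ee|N-N'|=4^{-L}\ee|N_0-N_0'|\le|\theta-\theta'|+2^{1-L}\sqrt T.
\]
Also $|\ee(N^2)-\ee(N'^2)|^2\le\ee|N-N'|\cdot\ee((N+N')^3)$. Together with \eqref{subpois}, this gives
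\[
|\var(N)-\var(N')|\le C(T)\bigl(|\theta-\theta'|+2^{-L}\bigr)^{1/2}.
\]
Hence $\var(N)$ has a limit $\psi_\beta(\theta_0)$ as $k\to\infty$ and $n4^{-k}\to\theta_0$. The same inequality shows that $\psi_\beta$ is continuous and that the convergence is uniform.

An integer-valued variable with mean $\theta$ has variance at least $\psi(\theta)$, so $\psi_\beta\ge\psi$. The upper bounds on $\psi_\beta$ follow from $v_k\le\theta_k$, and from $v_0=0$ and $v_k-v_{k-1}/16\le C(1+1/\beta)$.
\end{proof}

\subsection{Equidistribution of the boundary}
For the grid of mesh $h$ based at $z$, let
\[
\eta(h,z):=\sum_Dh^d\,p(D)(1-p(D)),\qquad p(D):=|D\cap U|/|D|,
\]
where the sum is over the cubes of the grid.

\begin{lmm}\label{equilmm}
If $U$ is a generic $C^1$ domain, then $\eta(h,z)/h\to S(U)$ as $h\to0$, uniformly in $z$.
\end{lmm}
\begin{proof}
Let $h\to0$, with $z$ depending on $h$ in an arbitrary way. For $y\in(-1,1)^d$, let
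\[
\rho_{h,y}(x):=h^{-1}|1_U(x+hy)-1_U(x)|,
\]
and let $\mu_{h,y}$ be the image of $\rho_{h,y}(x)\,dx$ on the torus $\rr^d/\zz^d$ under the map $x\mapsto(x-z)/h$. Its total mass is at most $\sqrt d\,A(U)$ for small $h$. For each cube $D$ of the grid,
\[
h^dp(D)(1-p(D))=\frac1{2h^d}\int_D\int_D|1_U(\tilde x)-1_U(x)|\,d\tilde x\,dx.
\]
Substituting $\tilde x=x+hy$ and summing over $D$, we get
\begin{equation}\label{etaint}
\frac{\eta(h,z)}h=\frac12\int_{(-1,1)^d}\mu_{h,y}(B_y)\,dy,\qquad B_y:=[0,1)^d\cap([0,1)^d-y).
\end{equation}
We claim that for each $y$, $\mu_{h,y}$ converges weakly to Lebesgue measure times $\int_{\partial U}|y\cdot\nu|\,dS$. The set $B_y$ is a box, and its volume is the density of $Y-Y'$ at $y$. So the lemma will follow from the claim, \eqref{etaint} and dominated convergence.

It suffices to prove convergence of the Fourier coefficients, and $z$ affects only the phases of the nonconstant ones. Take a finite continuous partition of unity on a neighborhood of $\partial U$, such that $U$ is the region below a graph near the support of each member $\zeta$. We must show that for $\xi\in\zz^d$,
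\begin{equation}\label{weyl}
\int\zeta(x)\rho_{h,y}(x)e^{2\pi i\xi\cdot x/h}\,dx\longrightarrow1_{\{\xi=0\}}\int_{\partial U}\zeta\,|y\cdot\nu|\,dS.
\end{equation}
Write all vectors in orthonormal coordinates $x=(x',x_d)$ in which $U$ is locally $\{x_d<g(x')\}$, and substitute $x=(x',g(x')+hs)$. Then $x\in U$ if and only if $s<0$, and $x+hy\in U$ if and only if
\[
s<\frac{g(x'+hy')-g(x')}h-y_d.
\]
The right side converges uniformly to $\tau(x'):=y'\cdot\nabla g(x')-y_d$. Let $J(x')$ be the interval between $0$ and $\tau(x')$. The integral in \eqref{weyl} then equals
\[
\int F(x')e^{2\pi i\chi(x')/h}\,dx'+o(1),
\]
where
\[
F(x'):=\zeta(x',g(x'))\int_{J(x')}e^{2\pi i\xi_ds}\,ds,\qquad\chi(x'):=\xi'\cdot x'+\xi_dg(x').
\]
For $\xi=0$ this proves \eqref{weyl}, because $|\tau|\,dx'=|y\cdot\nu|\,dS$.

For $\xi\ne0$, the gradient of $\chi$ vanishes only where $\xi$ is normal to $\partial U$. This is a null set, since $U$ is generic. Near any other point, $\chi$ is one coordinate of a $C^1$ diffeomorphism. Hence the image of $F(x')\,dx'$ under $\chi$ is absolutely continuous, and \eqref{weyl} follows from the Riemann--Lebesgue lemma.
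\end{proof}

\subsection{Summation over the levels}

\begin{proof}[Proof of Theorem \ref{exactthm}]
Let $g:=\psi$ in case (a) and $g:=\psi_\beta$ in case (b). Let $\gamma:=(d-1)/d$, $r:=Rn^{-1/d}$ and $b:=\beta n^{(d-2)/d}$. In both cases $b$ is bounded away from zero. Put $\theta_k:=nq^{-k}$ for all $k\in\zz$. By Lemma \ref{haarlmm},
\begin{equation}\label{final}
\frac{\var(N(V))}{R^{d-1}}=\sum_{k\ge1}n^{-\gamma}2^{-k}\lambda_k\,s_k,\qquad s_k:=\frac{\eta_{k-1}(V)-\eta_k(V)}{r^{d-1}2^{-k}}.
\end{equation}
By \eqref{eta}, $0\le s_k\le CA(U)$, and by \eqref{lambda},
\[
n^{-\gamma}2^{-k}\lambda_k\le C\min\bigl\{\theta_k^{1/d},\ \theta_k^{-\gamma}+b^{-1}\theta_k^{-1/d}\bigr\}.
\]
So for $T>1$, the terms with $\theta_k\notin[1/T,T]$ contribute $O(T^{-1/d})$ to \eqref{final}, uniformly in $n$.

The number of remaining terms is bounded in terms of $T$. For these terms $2^{-k}/r\le T^{1/d}/R\to0$. Since $\eta_k(V)=r^d\eta(2^{-k}/r,z)$ for a suitable $z$, Lemma \ref{equilmm} gives $s_k\to2S(U)-S(U)=S(U)$. Moreover, by \eqref{lambda} and Lemma \ref{microlmm},
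\[
n^{-\gamma}2^{-k}\lambda_k=\frac q{q-1}\,\theta_k^{-\gamma}\bigl(g(\theta_k)-q^{-2}g(\theta_{k-1})\bigr)+o(1).
\]
Because $g(\theta)\le\theta$ and $g$ is bounded, extending the sum of the main terms to all $k\in\zz$ changes it by $O(T^{-1/d})$. Since $\theta_k^{-\gamma}=\frac q2\theta_{k-1}^{-\gamma}$, the extended sum equals
\[
\frac q{q-1}\biggl(1-\frac1{2q}\biggr)\sum_{k\in\zz}\theta_k^{-\gamma}g(\theta_k)=\Phi_g(n).
\]
Letting first $n\to\infty$ and then $T\to\infty$ proves the theorem.
\end{proof}

\end{document}
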